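\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathfrak V}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Tunneling with vanishing magnetic fields]{An elementary proof of the tunneling formula for magnetic fields vanishing along a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Abou Alfa's formula for the splitting of the two lowest eigenvalues of the semiclassical magnetic Laplacian in the plane, when the field vanishes along a symmetric closed curve. No pseudo-differential operator is used. The spectral gap of a single well, the optimal decay of its ground state and the interaction term all come from one Green identity. We also correct the prefactor of the formula and expand it to all orders.
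\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A quantum particle placed in one of two symmetric wells tunnels to the other, at a rate given by the difference of the two lowest eigenvalues. For electric wells, Helffer and Sj\"ostrand \cite{HS} computed this difference from WKB approximations, which they justified by Agmon estimates.

When the wells are purely magnetic, Agmon's identity misses the true rate of decay. Bonnaillie-No\"el, H\'erau and Raymond \cite{BHR22} overcame this for a constant field with Neumann condition, by a pseudo-differential reduction to the boundary. Their method was adapted to discontinuous fields by Fournais, Helffer and Kachmar \cite{FHK}, and to fields vanishing along a curve by Abou Alfa \cite{AA}. Microlocal methods also underlie the tunneling formulas of \cite{DuR,FGMR}.

In this paper we prove the theorem of \cite{AA} with quadratic forms and integrations by parts.

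\subsection{Semiclassical magnetic Laplacian}
Let $\mathbf A\in C^\infty(\R^2,\R^2)$ and $B=\nabla\times\mathbf A$, with $|B|\to\infty$ at infinity. The operator $\mathcal L_\hbar=(-i\hbar\nabla+\mathbf A)^2$ has discrete spectrum $\lambda_1(\hbar)\le\lambda_2(\hbar)\le\cdots$.

Suppose that the zero set of $B$ is a smooth simple closed curve $\Gamma$ of length $2L$, bounding a domain $\Omega$. Let $M(s)$ be its counterclockwise arc-length parametrization, $\mathbf n$ the inward normal and $\kappa$ the curvature, so that $M''=\kappa\mathbf n$. We suppose that, for an integer $k\ge1$,
\[
B(M(s)+t\mathbf n(s))=\gamma(s)t^k+\delta(s)t^{k+1}+\Oh(t^{k+2}),\qquad\gamma>0 .
\]
We write $D=-i\partial$ and
\[
h=\hbar^{\frac1{k+2}},\qquad \ell=\gamma^{\frac1{k+2}},\qquad p(y)=\frac{y^{k+1}}{k+1},\qquad \beta_0=\frac1{2L}\int_\Omega B\,dx .
\]
The low spectrum of $\mathcal L_\hbar$ was studied in \cite{Mo,HM,HK,DoR}. It is governed by the lowest eigenvalue $\nu(\xi)$ of the generalized Montgomery operator $\mathfrak h_\xi=D_y^2+(\xi-p(y))^2$ on $L^2(\R)$. We use the following result, proved in \cite{He,HP} for odd $k$ and completed in \cite{FP} for even $k$.
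\begin{itemize}
\item[(M)] \emph{The function $\nu$ tends to $+\infty$ as $\xi\to\pm\infty$. It attains its minimum $\nu_0>0$ at a single point $\xi_0$, and $\nu''(\xi_0)>0$.}
\end{itemize}
Near $\xi_0$, both $\nu$ and the positive normalized ground state $v_\xi$ extend holomorphically, with $\int v_\xi^2=1$.

\subsection{Main result}
\begin{hyp}\label{hyp}
The field $B$ is even in $x_1$, and $M(0)$ is the upper point of $\Gamma$ on the $x_2$-axis. The minimum $\gamma_0$ of $\gamma$ is attained exactly at two points $s_r\in(-L,0)$ and $s_l=-s_r$, and $\gamma''(s_r)>0$.
\end{hyp}

Put $E_0=\gamma_0^{2/(k+2)}\nu_0$. If $1-\gamma_0/\gamma$ is small, the eikonal equation
\begin{equation}\label{eik}
\ell(s)^2\,\nu(z(s))=E_0,\qquad z=\xi_0+i\varphi,
\end{equation}
has a small smooth solution $\varphi$ on $(s_l-2L,s_l)$ with $\varphi(s_r)=0$ and $\varphi'(s_r)>0$; see Section~\ref{s:eik}. Define
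\begin{gather*}
\Theta(s)=\int_{s_r}^s\ell z,\qquad \Phi=\Im\Theta,\qquad
\zeta=\Phi''(s_r)=\Big(\frac2{k+2}\,\frac{\gamma''(s_r)\,\nu_0}{\gamma_0^{k/(k+2)}\nu''(\xi_0)}\Big)^{1/2},\\
S_u=2\Phi(0),\qquad S_d=2\Phi(-L),\qquad S=\min(S_u,S_d).
\end{gather*}
Thus $S_u$ and $S_d$ are the lengths of the two arcs joining the wells, for the density $\ell|\Re\varphi|$ extended by symmetry. With $e_s(\tau)=\ell^{1/2}v_{z(s)}(\ell\tau)$ and $Z=\ell z-\gamma p(\tau)$, let
\begin{gather*}
\V=-i\ell\,\nu'(z),\qquad
\mathfrak R=\int_\R\Big(2\kappa\tau Z^2-2(\delta-\kappa\gamma)\frac{\tau^{k+2}}{k+2}Z\Big)e_s^2\,d\tau,\\
E_1=\tfrac12\V'(s_r)+\mathfrak R(s_r),\qquad
\mathfrak t=\frac{\V'+2\mathfrak R-2E_1}{2\V}.
\end{gather*}
Finally, set
\begin{gather*}
A_u=\exp\Big(-\int_{s_r}^0\Re\mathfrak t\Big),\qquad
A_d=\exp\Big(-\int_{s_r}^{-L}\Re\mathfrak t\Big),\qquad
\alpha_0=-\frac1L\int_{-L}^0\Im\mathfrak t,\\
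\Lambda(\hbar)=\frac{\beta_0}\hbar-\frac1{Lh}\int_{-L}^0\ell\,(\xi_0-\Im\varphi)\,ds-\alpha_0 .
\end{gather*}

\begin{theorem}\label{main}
There is $\varepsilon>0$, depending only on $k$, such that if Assumption~\ref{hyp} holds and $\sup|1-\gamma_0/\gamma|<\varepsilon$, then
\[
\lambda_2(\hbar)-\lambda_1(\hbar)=2|\tilde w|+\Oh(h^{2k+\frac72})\,e^{-S/h},
\]
where
\begin{equation}\label{formula}
\tilde w=\sqrt{\frac\zeta\pi}\;h^{2k+\frac52}\Big(\overline{\V(0)}\,A_u^2\,e^{-S_u/h}e^{iL\Lambda}-\overline{\V(-L)}\,A_d^2\,e^{-S_d/h}e^{-iL\Lambda}\Big).
\end{equation}
Moreover, there are $c_u(h)$ and $c_d(h)$, with asymptotic expansions $1+\sum_{j\ge1}c_{\bullet,j}h^j$, such that the remainder becomes $\Oh(h^\infty)e^{-S/h}$ when the two terms of \eqref{formula} are multiplied by $c_u$ and $c_d$.
\end{theorem}

\begin{rmk}\label{slips}
This is the main theorem of \cite{AA}, with four slips corrected. We compare with the preprint of December 2022, where $\varphi,\V,\mathfrak R,E_1,\Lambda$ are called $\varphi_r,\V_r,\mathfrak R_r,\delta_{1,1}^{[k]},f$.
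\begin{enumerate}
\item[(a)] The powers printed there are $h^{2k+3}$ and, for the remainder, $h^{2k+4}=\hbar^2$. The normalizing factor $h^{-1/4}$ of the two WKB states is lost when they are inserted in the interaction term. Restoring it multiplies both powers by $h^{-1/2}$.
\item[(b)] $A_u$ and $A_d$ appear without squares, although the interaction term is quadratic in the amplitude.
\item[(c)] The two terms are added. The minus sign is present in the computation of the lower contribution, but not in the final sum.
\item[(d)] The factor $1/L$ in $\Lambda$ is absent from the statement, but present at the end of the proof.
\end{enumerate}
These corrections are necessary: for $S_u\ne S_d$, Theorem~\ref{main} shows that the printed power of $h$ is wrong. The corrected form agrees with the electric formula of order $h^{1/2}e^{-S/h}$ in \cite{BHR17}, whose two terms add when there is no flux; note that $\Re\V(0)>0>\Re\V(-L)$. The last assertion of the theorem gives any accuracy, in particular $\Oh(\hbar^2)e^{-S/h}$.
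\end{rmk}

\subsection{Organization of the paper}
Section~\ref{s:red} introduces the single well operator and a Green identity. Section~\ref{s:wkb} constructs a WKB state $\Psi$.

The main step is in Section~\ref{s:form}. We write an arbitrary function as $f\Psi+r$, where $f$ depends on the tangential variable only and $r$ is orthogonal to $v_{\xi_0}$ on each normal line. By the Green identity, the energy is essentially a flux term plus a form in $(f',r)$. This form is close to one with coefficients independent of the tangential variable, whose coercivity follows from (M) and Plancherel's theorem. In Section~\ref{s:one}, testing against $\Psi$ gives the spectral gap, and testing against a growing WKB state gives the optimal Agmon estimate. Section~\ref{s:int} proves Theorem~\ref{main}.

This replaces the operator-valued symbolic calculus, the Grushin problem, the Fefferman--Phong inequality, and the frequency cutoff and its removal in \cite{AA,BHR22}. We also need no Agmon estimate for the double well and no harmonic approximation.

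Several ingredients are borrowed. The WKB construction is that of \cite{BHR16,AA}. Factoring out an approximate solution is Jacobi's classical device, also known as the ground state representation. The coordinates of Section~\ref{s:normal} are a version of Martinet's normal form \cite{Ma}; see also \cite{Mo,DoR}. Logarithmic corrections of the weight and the interaction matrix go back to \cite{HS}, and are used as in \cite{BHR17,BHR22}. To our knowledge, the argument of Sections~\ref{s:form} and~\ref{s:one} is new in this setting.

\subsubsection*{Conventions}
We put $\theta=\sqrt\varepsilon$. The constant in $\Oh_k(\cdot)$ depends only on $k$; other constants may depend on $B$, but not on $h$. We first fix $\varepsilon$ small, then the width $d_0$ of a tube around $\Gamma$, and then take $h$ small. Scalar products are linear in the first argument.

\section{Reduction to a single well near the zero curve}\label{s:red}

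\subsection{Tubular coordinates}
Use the coordinates $(s,t)\mapsto M(s)+t\mathbf n(s)$, and let $\mathcal A(s,t)=\int_0^t(1-t'\kappa)B\,dt'$. The one-forms $\mathbf A$ and $(\beta_0-\mathcal A)\,ds$ have the same differential and the same circulation along $\Gamma$. After a change of gauge, they coincide near $\Gamma$.

We consider $\N=h^{-2k-2}\mathcal L_\hbar$ on $L^2(\R^2,h^{-1}dx)$. With $t=h\tau$ and $\mathfrak a=1-h\tau\kappa$, the measure near $\Gamma$ is $\mathfrak a\,ds\,d\tau$, and
\begin{equation}\label{N}
\N=\mathfrak a^{-1}D_\tau\mathfrak aD_\tau+(\mathfrak a^{-1}\mathcal D)^2,\qquad
\mathcal D=hD_s+h^{-k-1}\big(\beta_0-\mathcal A(s,h\tau)\big).
\end{equation}
The antiunitary map $Uu(s,\tau)=\overline{u(-s,\tau)}$ commutes with $\mathcal D$ and $\N$.

Fix $s_0>0$ with $4s_0<\min(s_l,L-s_l)$, and put
\[
I_j=(-L-js_0,\;js_0),\qquad I=I_4 .
\]
These intervals are slight enlargements of the right half of $\Gamma$, and $\bar I$ contains only the well $s_r$. For a function $u$ defined over $I$, let $\hat u=e^{-i\beta_0s/\hbar}u$. This change of gauge removes $\beta_0$: the operator \eqref{N} acts on $\hat u$ as the operator with $\beta_0=0$ acts on $u$.

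\subsection{The right well operator}\label{s:normal}
Write $\mathcal A=\gamma\,p(t)\beta(s,t)$, where $\beta$ is smooth and $\beta(s,0)=1$. Introduce the coordinates
\[
\sigma=\int_{s_r}^s\ell,\qquad Y=\ell\,t\,\beta^{1/(k+1)},\qquad y=Y/h .
\]
We regard functions of $s$, and the intervals $I_j$, as depending on $\sigma$ when convenient. In these coordinates $\mathcal A\,ds=p(Y)\,d\sigma$ exactly, and the Euclidean metric $\mathsf g$ equals $\ell^{-2}(d\sigma^2+dY^2)$ on $Y=0$. Put $\rho=\sqrt{\det\mathsf g}$ and $G=\rho\,\mathsf g^{-1}$. For $u$ supported over $I$ and near $\Gamma$,
\begin{equation}\label{form}
\langle\N\hat u,\hat u\rangle=\int G\,\Pi u\cdot\overline{\Pi u}\,d\sigma dy,\qquad
\|\hat u\|^2=\int\rho|u|^2d\sigma dy,\qquad
\Pi=(hD_\sigma-p(y),\,D_y),
\end{equation}
where $G$ and $\rho$ are evaluated at $(\sigma,hy)$.

Choose $d_0$ small. Keep $G$ and $\rho$ on $|Y|\le d_0$, and extend them to $\bar I\times\R$, with $G$ real symmetric and all derivatives in $(\sigma,Y)$ bounded, so that
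\begin{equation}\label{close}
|G-\mathrm{Id}|+|\ell^2\rho-1|\le\min(\theta,C|Y|).
\end{equation}

On $I\times\R$, the symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $d\sigma dy$, and an index $\rho$ refers to $\rho\,d\sigma dy$. We also use the following functions of $\sigma$, and the corresponding norm:
\[
|u|_0=\|u(\sigma,\cdot)\|_{L^2(\R)},\qquad |u|_1^2=|u|_0^2+|\Pi u|_0^2,\qquad \|u\|_1^2=\int_I|u|_1^2\,d\sigma .
\]
Let $\mathcal V$ be the closure of $C_c^\infty(I\times\R)$ for $\|\cdot\|_1$. The \emph{right well operator} $\N_r$ is the self-adjoint operator in $L^2(\rho\,d\sigma dy)$ defined by the form \eqref{form} on $\mathcal V$. For real $E$, put
\[
q(u,w)=\int\big(G\,\Pi u\cdot\overline{\Pi w}-E\rho\,u\bar w\big)\,d\sigma dy .
\]
We recall the localization formula: for $\vartheta$ real, bounded and Lipschitz,
\begin{equation}\label{ims}
q(\vartheta u,\vartheta u)=\Re q(u,\vartheta^2u)+\int G\,\nabla_h\vartheta\cdot\nabla_h\vartheta\,|u|^2,\qquad\nabla_h=(h\partial_\sigma,\partial_y).
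\end{equation}

\begin{lemma}\label{normal}
Let $u$ be a normalized eigenfunction of $\N_r$ with eigenvalue $\Oh(1)$. For every $K$, the norms of $u$ and $\Pi u$ in $L^2(\{|hy|\ge d_0/2\})$ are $\Oh(e^{-K/h})$.
\end{lemma}

\begin{proof}
Let $\vartheta=\exp\big(K_1\min\{(|y|-T)_+,\,d_0/h\}\big)-1$, with $K_1=2K/d_0$. Using $[\Pi_1,\Pi_2]=-iy^k$ in each half-plane $\pm y>0$, we get $\|\Pi(\vartheta u)\|^2\ge T^k\|\vartheta u\|^2$. Since $|\vartheta'|\le K_1(\vartheta+1)$, formula \eqref{ims} gives $\|\Pi(\vartheta u)\|^2\le C(\|\vartheta u\|^2+1)$, with $C$ independent of $T$. For $T$ large and fixed, it follows that $\|\vartheta u\|_1=\Oh(1)$. On $|hy|\ge d_0/2$ we have $\vartheta\ge ce^{K/h}$ and $|\vartheta'|\le2K_1\vartheta$, and the lemma follows.
\end{proof}

\subsection{A Green identity}
Define the flux
\[
J(u,w)(\sigma)=\int_\R\Big((G\Pi u)_1\,\bar w+u\,\overline{(G\Pi w)_1}\Big)dy .
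\]
It satisfies $|J(u,w)|\le C|u|_1|w|_1$. For a Lipschitz function $f(\sigma)$, we have $\Pi(fu)=f\Pi u+(hDf)(u,0)$ and $\overline{hD\bar f}=-hDf$. Hence
\begin{equation}\label{green}
\boxed{\;q(fu,w)=q(u,\bar fw)+\int_I(hDf)\,J(u,w)\,d\sigma .\;}
\end{equation}
For smooth $u,w$ decaying rapidly in $y$, taking $f\in C_c^\infty(I)$ gives
\begin{equation}\label{conserv}
hD_\sigma J(u,w)=\int_\R\Big((\N_r-E)u\;\bar w-u\;\overline{(\N_r-E)w}\Big)\rho\,dy .
\end{equation}
For functions supported in $|Y|<d_0$, $J$ is the flux of a gauge invariant current through the normal segment $\{s=\text{const}\}$. So it can also be computed in tubular coordinates:
\begin{equation}\label{Jtub}
J(u,w)=\int\mathfrak a^{-1}\big(\mathcal D\hat u\;\overline{\hat w}+\hat u\;\overline{\mathcal D\hat w}\big)d\tau .
\end{equation}

\section{WKB expansion in the right well}\label{s:wkb}

\subsection{The Montgomery operator and the eikonal equation}\label{s:eik}
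We use standard consequences of analytic perturbation theory \cite[Ch.~VII]{Ka} and elliptic regularity. For complex $\xi$ near $\xi_0$, the map $\xi\mapsto v_\xi$ is holomorphic with values in the Schwartz space $\mathcal S(\R)$, and $\overline{v_\xi}=v_{\bar\xi}$. The operator $\mathfrak h_\xi-\nu(\xi)$ is invertible on $\{a\in\mathcal S:\int av_\xi=0\}$, with inverse holomorphic in $\xi$. Finally,
\begin{equation}\label{FH}
\nu'(\xi)=2\int(\xi-p)v_\xi^2\,dy .
\end{equation}

By (M), $\nu(\xi_0+\eta)=\nu_0+\tilde\nu(\eta)^2$, where $\tilde\nu$ is holomorphic near $0$, real on the real axis, and $\tilde\nu'(0)=\sqrt{\nu''(\xi_0)/2}$. On $(s_l-2L,s_l)$ put
\[
\mathfrak d(s)=\sgn(s-s_r)\sqrt{\nu_0\big(1-(\gamma_0/\gamma)^{2/(k+2)}\big)},\qquad i\varphi=\tilde\nu^{-1}(i\mathfrak d).
\]
The function $\mathfrak d$ is $\Oh_k(\theta)$, and $\mathfrak d/(s-s_r)$ is smooth and positive. So $\varphi$ is smooth, solves \eqref{eik}, and satisfies
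\begin{equation}\label{phi}
\varphi=\frac{\mathfrak d}{\tilde\nu'(0)}\big(1+\Oh_k(\mathfrak d)\big),\qquad \nu'(z)=2i\,\mathfrak d\,\tilde\nu'(i\varphi).
\end{equation}
In particular $\Phi'/(s-s_r)$ is smooth and positive, and $\Phi''(s_r)$ has the value $\zeta$ given in the introduction. The only zero of $\V$ is a simple one at $s_r$, so $\mathfrak t$ is smooth. Since $\gamma$ is even about $0$ and about $-L$, so is $\Phi'$ near these points. Hence
\begin{equation}\label{sum}
\begin{aligned}
\Phi(s)+\Phi(-s)&=S_u&&\text{for }|s|\le4s_0,\\
\Phi(s)+\Phi(-2L-s)&=S_d&&\text{for }|s+L|\le4s_0 .
\end{aligned}
\end{equation}

\subsection{WKB expansion}
Let $f_0(s)=(\zeta/\pi)^{1/4}\exp(-\int_{s_r}^s\mathfrak t)$, and fix $\tilde\chi\in C_c^\infty(I)$, real and equal to $1$ on $I_3$.

\begin{prop}\label{wkb}
There are a real number $E\sim\sum_{j\ge0}E_jh^j$ and a function $\Psi$ on $\bar I\times\R$, supported in $|Y|<d_0/2$, such that
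\[
h^{1/4}e^{-i\Theta/h}\Psi\sim\sum_{j\ge0}h^ja_j(s,\tau)\quad\text{in }C^\infty(\bar I;\mathcal S(\R_\tau)),\qquad a_0=f_0e_s,
\]
and $|(\N_r-E)\Psi|_0=\Oh(h^\infty)e^{-\Phi/h}$ uniformly on $\bar I$. Moreover, $n(h):=\|\Psi\|_\rho^2$ has an expansion $1+\sum_{j\ge1}n_jh^j$.
\end{prop}

\begin{proof}
Conjugate \eqref{N}, with $\beta_0=0$, by $e^{i\Theta/h}$, and use Taylor's formula in $t$. We get a series $\sum h^jN_j$ of differential operators whose coefficients are polynomial in $\tau$, with
\[
N_0=D_\tau^2+Z^2,\qquad
N_1=D_sZ+ZD_s+\kappa\partial_\tau+2\kappa\tau Z^2-2(\delta-\kappa\gamma)\frac{\tau^{k+2}}{k+2}Z .
\]
In the variable $\ell\tau$ we have $N_0=\ell^2\mathfrak h_z$, so $N_0e_s=E_0e_s$ by \eqref{eik}. By \eqref{FH}, $2\int Ze_s^2\,d\tau=i\V$. Therefore, for every function $f(s)$,
\[
\int e_s\,(N_1-E_1)(fe_s)\,d\tau=\V f'+(\tfrac12\V'+\mathfrak R-E_1)f=\V f_0\,(f/f_0)' .
\]
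We solve $(N_0-E_0)a_j=\sum_{l=1}^j(E_l-N_l)a_{j-l}$ by induction, with $a_j=f_je_s+a_j^\perp$ and $\int a_j^\perp e_s=0$. The $j$-th equation determines $a_j^\perp$, provided that its right side integrates to zero against $e_s$. For $j=1$ this holds by the choice of $f_0$. For $j\ge2$ the condition reads
\[
\V\,(f_{j-1}/f_0)'=E_j+(\text{a smooth function already known}).
\]
Choose $E_j$ so that the right side vanishes at $s_r$. Then there is a smooth solution $f_{j-1}$.

Take Borel sums, and multiply the amplitude by a cutoff in $Y$. The cutoff acts where $|\tau|\ge c/h$, so it costs $\Oh(h^\infty)$. Laplace's method gives the expansion of $n(h)$. Finally $(\N_r-E)\tilde\chi\Psi=\Oh(h^\infty)$ and $\N_r$ is self-adjoint, so $\Im E=\Oh(h^\infty)$, and we may replace $E$ by $\Re E$.
\end{proof}

From now on, $q$ is defined with this $E$. All that follows remains true if $E$ is changed by a real $\Oh(h^\infty)$.

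\section{The quadratic form around the WKB state}\label{s:form}

In Sections~\ref{s:form} and~\ref{s:one} we work in the variables $(\sigma,y)$, and primes on functions of $\sigma$ denote $d/d\sigma$. Put $v=v_{\xi_0}$ and $X=\xi_0-p(y)$. We call $r\in\mathcal V$ \emph{transverse} if $\int r(\sigma,y)v(y)\,dy=0$ for all $\sigma$.

\subsection{The model form}
For $g,g^\sharp\in L^2(I)$ and transverse $r,r^\sharp$, let
\[
\F(g,r;g^\sharp,r^\sharp)=\int_Ig\,\overline{g^\sharp}\,d\sigma+2\langle gXv,r^\sharp\rangle+2\langle r,g^\sharp Xv\rangle+\langle\Pi r,\Pi r^\sharp\rangle-\nu_0\langle r,r^\sharp\rangle .
\]

\begin{lemma}\label{model}
There is $c_0>0$, depending only on $k$, such that $\F(g,r;g,r)\ge c_0(\|g\|^2+\|r\|_1^2)$.
\end{lemma}

\begin{proof}
Extend $g$ and $r$ by zero, and take the Fourier transform in $\sigma$. Then $hD_\sigma$ becomes a real number $\xi=\xi_0+\eta$, and we may assume $\eta\ne0$. Let $Q_\xi$ be the quadratic form of $\mathfrak h_\xi$. We must show, for $g\in\mathbb C$ and $r\perp v$ in $L^2(\R)$, that
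\[
\mathcal E:=|g|^2+4\Re\big(g\langle Xv,r\rangle\big)+Q_\xi(r)-\nu_0\|r\|^2\ \ge\ c_0\big(|g|^2+\|r\|^2+Q_\xi(r)\big).
\]
It suffices to bound $|g|^2+\|r\|^2$ by $C\mathcal E$, since the definition of $\mathcal E$ then bounds $Q_\xi(r)$.

Let $u=(g/\eta)v+r$. We have $(\mathfrak h_\xi-\nu_0)v=2\eta Xv+\eta^2v$, and $\langle Xv,v\rangle=0$ by \eqref{FH}. So $\mathcal E=Q_\xi(u)-\nu_0\|u\|^2$, and (M) gives
\[
\mathcal E\ge c\min(1,\eta^2)\|u\|^2 .
\]
Suppose first that $|\eta|\le\eta_0$, with $\eta_0$ small. Then $|g|\le|\eta|\,\|u\|\le C\mathcal E^{1/2}$. The gap above the first eigenvalue of $\mathfrak h_\xi$ gives $\|u-\langle u,v_\xi\rangle v_\xi\|^2\le C\mathcal E$. Since $\|v_\xi-v\|\le C|\eta|$, we get $\|r\|=\operatorname{dist}(u,\mathbb Cv)\le C\mathcal E^{1/2}$.

If $|\eta|\ge\eta_0$, then $\|r\|^2\le\|u\|^2\le C\mathcal E$, and so $Q_\xi(u)\le C\mathcal E$. The identity $g=\langle(\xi-p)u,v\rangle-\langle u,Xv\rangle$ then gives $|g|^2\le C\mathcal E$.
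\end{proof}

\subsection{A decaying state and a growing state}
Let $m=h^{-1/4}\ell^{1/2}f_0\,e^{i\Theta/h}$, so that $|m|\asymp h^{-1/4}e^{-\Phi/h}$. We have $y=\ell\tau\,\beta(s,h\tau)^{1/(k+1)}$, so Proposition~\ref{wkb} gives
\begin{equation}\label{shape}
hD_\sigma m/m=z+\Oh(h)\ \text{ in }C^\infty(\bar I),\qquad
\Psi/m=v_z+\Oh(h)\ \text{ in }C^\infty(\bar I;\mathcal S(\R_y)).
\end{equation}
We define the growing state by
\[
\Psi^*=m^*\omega\,v_{\bar z},\qquad m^*=1/\bar m,\qquad \bar\omega=\tilde\nu'(0)/\tilde\nu'(i\varphi)=1+\Oh_k(\theta).
\]
Note that $hD_\sigma m^*/m^*=\bar z+\Oh(h)$. Let $R=\rho(\N_r-E)\Psi$ and $R^*=\rho(\N_r-E)\Psi^*$, where $\N_r$ acts as a differential operator. Put $b=2\tilde\nu'(0)\mathfrak d$. This function is real, and $b/\sigma$ is smooth and positive on $\bar I$.

\begin{lemma}\label{flux}
Uniformly on $\bar I$,
\begin{align*}
|R|_0&=\Oh(h^\infty)|m|,& J(\Psi,\Psi)&=\Oh(h)|m|^2,\\
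|R^*|_0&=\Oh(h)|m^*|,& J(\Psi,\Psi^*)&=ib+\Oh(h).
\end{align*}
\end{lemma}

\begin{proof}
The bound on $R$ is Proposition~\ref{wkb}. On the other three quantities, replacing $G$ by $\mathrm{Id}$ and $\rho$ by $\ell^{-2}$ has a relative effect $\Oh(h)$, by \eqref{close}. The leading term of $R^*/m^*$ is $\omega(\mathfrak h_{\bar z}-E_0\ell^{-2})v_{\bar z}$, which vanishes by \eqref{eik}.

The leading term of $J(\Psi,\Psi)/|m|^2$ is $2\int(\Re z-p)|v_z|^2$. Since $\nu(z)$ is real,
\[
0=\Im\langle\mathfrak h_zv_z,v_z\rangle=2\Im z\int(\Re z-p)|v_z|^2 .
\]
As $\Im z\ne0$ for $\sigma\ne0$, the integral vanishes on $\bar I$ by continuity.

The leading term of $J(\Psi,\Psi^*)$ is $2\bar\omega\int(z-p)v_z^2=\bar\omega\,\nu'(z)$, which equals $ib$ by \eqref{phi}.
\end{proof}

\subsection{The decomposition}
Every $u\in\mathcal V$ can be written as
\[
u=f\Psi+r,\qquad f=\frac{\int uv\,dy}{\int\Psi v\,dy}\in H_0^1(I),\qquad r\ \text{transverse}.
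\]
Indeed, the denominator is $m(1+\Oh_k(\theta))$, and $hD_\sigma\int uv\,dy=\int(\Pi_1u+pu)v\,dy$.

\begin{prop}\label{key}
Let $(\Psi^\sharp,m^\sharp,R^\sharp)$ be either $(\Psi,m,R)$ or $(\Psi^*,m^*,R^*)$. Let $u=f\Psi+r$ and $w=f^\sharp\Psi^\sharp+r^\sharp$, with $f,f^\sharp\in H_0^1(I)$ and $r,r^\sharp$ transverse. Put $g=m\,hDf$ and $g^\sharp=m^\sharp\,hDf^\sharp$. Then
\begin{multline*}
q(u,w)=\F(g,r;g^\sharp,r^\sharp)+\int_IJ(\Psi,\Psi^\sharp)\,(hDf)\,\overline{f^\sharp}\,d\sigma
+\langle fR,w\rangle+\langle r,f^\sharp R^\sharp\rangle\\
+\Oh_k(\theta)\int_I\big(|g|+|r|_1\big)\big(|g^\sharp|+|r^\sharp|_1\big)\,d\sigma .
\end{multline*}
\end{prop}

\begin{proof}
By density, assume $f,f^\sharp\in C_c^\infty(I)$. Write $q(u,w)=q(f\Psi,w)+\overline{q(f^\sharp\Psi^\sharp,r)}+q(r,r^\sharp)$, and apply \eqref{green} to the first two terms:
\begin{equation}\label{exact}
q(u,w)=\langle fR,w\rangle+\langle r,f^\sharp R^\sharp\rangle+q(r,r^\sharp)
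+\int_I\Big((hDf)\,J(\Psi,w)+\overline{(hDf^\sharp)\,J(\Psi^\sharp,r)}\Big)d\sigma .
\end{equation}
Here
\[
J(\Psi,w)=\overline{f^\sharp}J(\Psi,\Psi^\sharp)+\overline{hDf^\sharp}\int G_{11}\Psi\overline{\Psi^\sharp}\,dy+J(\Psi,r^\sharp).
\]
Since $z=\xi_0+\Oh_k(\theta)$, both choices of $\Psi^\sharp$ satisfy
\[
|\Psi^\sharp/m^\sharp-v|_0+\big|\Pi\Psi^\sharp/m^\sharp-(Xv,D_yv)\big|_0=\Oh_k(\theta).
\]
For transverse $r$ we also have $\int v\,\overline{\Pi_1r}\,dy=\int Xv\,\bar r\,dy$. Using \eqref{close}, we obtain
\begin{gather*}
\int G_{11}\Psi\overline{\Psi^\sharp}\,dy=m\overline{m^\sharp}\,(1+\Oh_k(\theta)),\qquad
J(\Psi^\sharp,r)=2m^\sharp\int Xv\,\bar r\,dy+\Oh_k(\theta)|m^\sharp|\,|r|_1,
\end{gather*}
and likewise for $J(\Psi,r^\sharp)$. Finally $E\rho=\nu_0+\Oh_k(\theta)$, so that
\[
q(r,r^\sharp)=\langle\Pi r,\Pi r^\sharp\rangle-\nu_0\langle r,r^\sharp\rangle+\Oh_k(\theta)\int_I|r|_1|r^\sharp|_1\,d\sigma .
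\]
Inserting these in \eqref{exact} proves the proposition.
\end{proof}

\section{Spectral gap and optimal tangential Agmon estimate}\label{s:one}

\subsection{Testing against the decaying state}

\begin{prop}\label{gap}
There is $c_1>0$ such that $q(u,u)\ge c_1h\|u\|_\rho^2$ for all $u\in\mathcal V$ with $\int u(0,y)v(y)\,dy=0$. The spectrum of $\N_r$ below $E+c_1h$ consists of one simple eigenvalue $\mu=E+\Oh(h^\infty)$.
\end{prop}

\begin{proof}
Take $w=u$ in Proposition~\ref{key}. By Lemmas~\ref{model} and~\ref{flux}, for $\theta$ small,
\begin{align*}
q(u,u)&\ge\tfrac{c_0}2\big(\|g\|^2+\|r\|_1^2\big)-Ch\|g\|\,\|mf\|-Ch^2\|mf\|\big(\|mf\|+\|r\|\big)\\
&\ge\tfrac{c_0}4\big(\|g\|^2+\|r\|_1^2\big)-Ch^2\|mf\|^2 .
\end{align*}
The constraint means that $f(0)=0$. Expanding the square and integrating by parts,
\[
0\le\int_I\Big|hf'-\frac{hf}\sigma\Big|^2e^{-2\Phi/h}d\sigma=\int_I\Big(|hf'|^2-2h\frac{\Phi'}\sigma|f|^2\Big)e^{-2\Phi/h}d\sigma .
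\]
Since $\Phi'/\sigma\ge c>0$, this gives $\|g\|^2\ge ch\|mf\|^2$, and the first assertion follows. By the min-max principle, the spectral projection of $\N_r$ on $(-\infty,E+c_1h)$ has rank at most one. The quasimode $\tilde\chi\Psi$ shows that there is spectrum within $\Oh(h^\infty)$ of $E$.
\end{proof}

From now on we take $E=\mu$.

\subsection{Testing against the growing state}

\begin{prop}\label{agmon}
There is a Lipschitz function $\psi\ge0$ on $\bar I$, depending on $h$, with $\psi\le C\log(1/h)$ on $I_2$ and $\psi\ge c/h$ on $I\setminus I_3$, such that for all $u\in\operatorname{Dom}(\N_r)$,
\[
\big\|e^{\Phi/h-\psi}|u|_1\big\|_{L^2(I)}\le Ch^{-1}\big\|e^{\Phi/h-\psi}(\N_r-\mu)u\big\|+C\|u\| .
\]
\end{prop}

\begin{proof}
Let $\psi$ first be any real Lipschitz function with $|h\psi'|\le\theta$. For $u=f\Psi+r$ and $g=m\,hDf$, set
\[
W=\frac{e^{-\psi}}{|m|},\qquad F=Wmf,\qquad \mathcal M^2=\|Wg\|^2+\|Wr\|_1^2 .
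\]
By \eqref{shape}, $hW'/W=\Oh_k(\theta)$. We apply Proposition~\ref{key} with the test function
\[
w=e^{-2\psi}f\,\Psi^*+W^2r .
\]
Thus $r^\sharp=W^2r$ and $g^\sharp=W(Wg+2ih\psi'F)$, and $\|w/W\|\le C(\|F\|+\mathcal M)$. There are three contributions to $\Re q(u,w)$.

\emph{The model form.} Since $\Re\langle\Pi r,\Pi(W^2r)\rangle=\|\Pi(Wr)\|^2-\|hW'r\|^2$,
\[
\Re\F(g,r;g^\sharp,r^\sharp)\ge\F(Wg,Wr;Wg,Wr)-\Oh_k(\theta^2)\mathcal M^2-C\|h\psi'F\|\,\mathcal M .
\]
The last term in Proposition~\ref{key} is $\Oh_k(\theta)\,\mathcal M\,(\mathcal M+\|h\psi'F\|)$. By Lemma~\ref{model}, for $\theta$ small these two terms contribute at least $\frac{c_0}2\mathcal M^2-C\|h\psi'F\|\,\mathcal M$.

\emph{The flux.} By Lemma~\ref{flux}, up to an error $\Oh(h)\mathcal M\|F\|$, it contributes
\[
\Re\int_Ihb\,e^{-2\psi}f'\bar f\,d\sigma=\int_I\Big(hb\psi'-\frac h2b'\Big)|F|^2d\sigma .
\]

\emph{The terms with $R$ and $R^*$.} By Lemma~\ref{flux}, they are $\Oh(h)\|F\|(\|F\|+\mathcal M)$.

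Adding up and using Young's inequality, we find $C_0$, independent of $\psi$ and $h$, such that
\begin{equation}\label{weighted}
\Re q(u,w)\ge\frac{c_0}4\mathcal M^2+\int_I\big(hb\psi'-C_0h^2\psi'^2-C_0h\big)|F|^2d\sigma .
\end{equation}

We now choose $\psi$. Take $b_0>0$ with $b/\sigma\ge2b_0$ on $I$, and $b_1>0$ with $C_0b_1\le b_0$ and $b_1|\sigma|\le\theta$ on $I$. Put $K=(C_0+1)/b_0$, $\psi(0)=0$, and
\[
\psi'=\sgn(\sigma)\min\Big(\frac{b_1|\sigma|}h,\frac K{|\sigma|}\Big)\ \text{ on }I_2,\qquad
\psi'=\frac{b_1\sigma}h\ \text{ on }I\setminus I_2 .
\]
This function has the stated bounds, and $hb\psi'-C_0h^2\psi'^2\ge b_0h\sigma\psi'$. So the bracket in \eqref{weighted} is at least $h$ outside $I_*=\{b_1\sigma^2\le Kh\}$, and at least $-C_0h$ on $I_*$. Since $q(u,w)=\langle(\N_r-\mu)u,w\rangle_\rho$ and $|F|\le CW|u|_0$, we deduce
\[
\mathcal M+\|F\|\le Ch^{-1}\|W(\N_r-\mu)u\|+C\|Wu\|_{L^2(I_*\times\R)} .
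\]
The left side controls $\|W|u|_1\|_{L^2(I)}$. To conclude, note that $W\asymp h^{1/4}e^{\Phi/h-\psi}$ and that $\Phi/h$ is bounded on $I_*$.
\end{proof}

\subsection{WKB approximation of the ground state}
Let $u_r$ be the orthogonal projection of $\tilde\chi\Psi$ on $\ker(\N_r-\mu)$.

\begin{prop}\label{approx}
We have $\|u_r-\Psi\|=\Oh(h^\infty)$ and $\big\|e^{\Phi/h}|u_r-\Psi|_1\big\|_{L^2(I_2)}=\Oh(h^\infty)$.
\end{prop}

\begin{proof}
Let $u=\tilde\chi\Psi-u_r$. Then $(\N_r-\mu)u=\tilde\chi(\N_r-\mu)\Psi+[\N_r,\tilde\chi]\Psi$. After multiplication by $e^{\Phi/h-\psi}$, the first term is $\Oh(h^\infty)$ by Proposition~\ref{wkb}. So is the second, because $\psi\ge c/h$ on its support. Also $\|u\|=\Oh(h^\infty)$, by Proposition~\ref{gap} and the spectral theorem. Now apply Proposition~\ref{agmon}, and use that $e^\psi\le h^{-C}$ on $I_2$.
\end{proof}

\section{Interaction matrix and proof of the theorem}\label{s:int}

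\subsection{Reduction to a matrix}
Let $H=\N-\mu$, acting on the whole plane. We first show that the spectral projection $P$ of $H$ on $(-\infty,c_1h/2)$ has rank at most two.

Take a smooth partition $\chi_1^2+\chi_2^2+\chi_3^2=1$ of $\R^2$, independent of $h$. Here $\chi_1$ is supported in $\{s\in I,\ |Y|<d_0\}$, $\chi_2$ is supported in the mirror image of this set, and $\chi_3$ vanishes near $\Gamma$. The localization error for $\N$ is $\Oh(h^{-2k-2}\hbar^2)=\Oh(h^2)$. On each component of $\R^2\setminus\Gamma$ the field has a constant sign, so the commutator bound $\mathcal L_\hbar\ge\hbar|B|$ holds there. Hence $\N\ge ch^{-k}$ on the support of $\chi_3$. Proposition~\ref{gap} applies to the first piece and, through $U$, to the second. So $H\ge c_1h/2$ on a subspace of codimension at most two of the form domain, which proves the claim.

Next, choose a real $\chi\in C_c^\infty(I_2)$ equal to $1$ on $I_1$, and a real $\chi_\perp(Y)$ in $C_c^\infty(-d_0,d_0)$ equal to $1$ for $|Y|\le d_0/2$. Define two functions on the plane, and their interaction, by
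\[
\phi_r=\chi\chi_\perp\hat u_r,\qquad\phi_l=U\phi_r,\qquad w_{r,l}=\langle H\phi_r,\phi_l\rangle .
\]
On the support of $\chi'$ we have $\Phi>S/2$. By Proposition~\ref{approx} and Lemma~\ref{normal}, there is therefore $S'>S/2$ such that $u_r$ and $\Pi u_r$ are $\Oh(e^{-S'/h})$ in $L^2$ on the support of $\nabla(\chi\chi_\perp)$. With \eqref{ims} and the symmetry, this gives, for $i,j\in\{r,l\}$,
\[
\|H\phi_i\|=\Oh(e^{-S'/h}),\qquad
\langle H\phi_i,\phi_i\rangle=\Oh(e^{-2S'/h}),\qquad
\langle\phi_i,\phi_j\rangle=n(h)\delta_{ij}+\Oh(h^\infty).
\]
By the spectral theorem, $\|(1-P)\phi_i\|=\Oh(h^{-1}e^{-S'/h})$. So $(P\phi_r,P\phi_l)$ is a basis of the range of $P$, with Gram matrix $n(h)\mathrm{Id}+\Oh(h^\infty)$. In this basis, the form of $H$ has the matrix
\[
\begin{pmatrix}0&w_{r,l}\\\overline{w_{r,l}}&0\end{pmatrix}+\Oh(h^{-1}e^{-2S'/h}).
\]
Since $2S'>S$, we conclude that
\begin{equation}\label{split}
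h^{-2k-2}\big(\lambda_2(\hbar)-\lambda_1(\hbar)\big)=\frac{2|w_{r,l}|}{n(h)}+\Oh(h^\infty)\big(|w_{r,l}|+e^{-S/h}\big).
\end{equation}

\subsection{The interaction term}
Over $I$, write $\phi_l=\hat w$. By \eqref{green},
\[
w_{r,l}=q(\chi_\perp u_r,\chi w)+\int_I(hD\chi)\,J(\chi_\perp u_r,w)\,d\sigma .
\]
The first term equals $\langle[\N_r,\chi_\perp]u_r,\chi w\rangle_\rho$, which is $\Oh(e^{-K/h})$ for every $K$ by Lemma~\ref{normal}. On the support of $\chi'$ we have $\phi_l=U(\chi_\perp\hat u_r)$. By Proposition~\ref{approx} and \eqref{sum}, we can replace $\chi_\perp u_r$ by $\Psi$ in both arguments of $J$, with an error $\Oh(h^\infty)e^{-S/h}$. By \eqref{Jtub}, the resulting flux is
\[
j(s)=\int\mathfrak a^{-1}\Big(\mathcal D\hat\Psi\;\overline{U\hat\Psi}+\hat\Psi\;\overline{\mathcal DU\hat\Psi}\Big)d\tau .
\]
It is defined for $|s|\le2s_0$ and for $|s+L|\le2s_0$. By \eqref{conserv}, \eqref{sum} and Proposition~\ref{wkb}, $j'=\Oh(h^\infty)e^{-S/h}$ on these two intervals. The integral of $\chi'$ is $-1$ on the first and $+1$ on the second. Hence
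\[
w_{r,l}=ih\big(j(0)-j(-L)\big)+\Oh(h^\infty)e^{-S/h}.
\]

The points $s=0$ and $s=-L$ are fixed by the reflection. There, $U\hat\Psi=\overline{\hat\Psi}$ and $\mathcal DU\hat\Psi=\overline{\mathcal D\hat\Psi}$. Since $2\int Ze_s^2\,d\tau=i\V$, Proposition~\ref{wkb} gives, at these two points,
\[
j(s)=2\int\mathfrak a^{-1}\hat\Psi\,\mathcal D\hat\Psi\,d\tau
=i\,h^{-1/2}\,\V(s)f_0(s)^2\,e^{2i\Theta(s)/h-2i\beta_0s/\hbar}\big(1+\Oh(h)\big).
\]
The last factor has a complete expansion in powers of $h$. The modulus of $f_0^2e^{2i\Theta/h-2i\beta_0s/\hbar}$ is $\sqrt{\zeta/\pi}\,A_u^2e^{-S_u/h}$ at $s=0$, and $\sqrt{\zeta/\pi}\,A_d^2e^{-S_d/h}$ at $s=-L$. Its argument at $-L$ exceeds its argument at $0$ by
\[
\frac{2\beta_0L}\hbar-\frac2h\int_{-L}^0\ell\,\Re z\,ds+2\int_{-L}^0\Im\mathfrak t\,ds=2L\Lambda(\hbar).
\]
Therefore, up to $\Oh(h^\infty)e^{-S/h}$,
\[
\frac{|w_{r,l}|}{n(h)}=\sqrt{\frac\zeta\pi}\;h^{1/2}\,\Big|\,c_u\,\overline{\V(0)}\,A_u^2\,e^{-S_u/h}e^{iL\Lambda}-c_d\,\overline{\V(-L)}\,A_d^2\,e^{-S_d/h}e^{-iL\Lambda}\Big| ,
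\]
where $c_u$ and $c_d$ have expansions $1+\sum_{j\ge1}c_{\bullet,j}h^j$. Together with \eqref{split}, this proves Theorem~\ref{main}.

The smallness of $\varepsilon$ was used only to solve the eikonal equation near $\xi_0$ and to absorb terms $\Oh_k(\theta)$ into $1$ or $c_0$. So $\varepsilon$ depends only on $k$. \qed

\end{document}
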